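\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ri}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\Csol}{C_{\rm sol}}
\newcommand{\Cvar}{C_{\rm var}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
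\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Edge elements on unfitted meshes for high-frequency Maxwell scattering by rough, trapping media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove error bounds, explicit in the wavenumber, the meshwidth $h$ and the degree $p$, for N\'ed\'elec discretisations of time-harmonic electromagnetic scattering by a lossless anisotropic medium, with the radiation condition imposed exactly. The coefficients need only have bounded variation, the mesh need not be aligned with their discontinuities, and nothing is assumed about trapping or about the norm of the solution operator.

We measure the error in the scattering matrix, in the trace norm per channel, averaged over wavenumbers in $[K,2K]$. This quantity controls the mean-square error of the far-field patterns of plane waves. We bound it by a multiple of $K(CKh/p)^{2p}+(Kh/p)^s$ for some $s>0$. For every fixed $p$, therefore, the mesh condition known for piecewise-smooth nontrapping problems on fitted meshes suffices for all such media. With $p\ge\log K$, a given accuracy is reached with $O(K^3)$ unknowns, on a mesh chosen without reference to the position of the interfaces. We also show that the regularity exponent in our hypothesis cannot be lowered.
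\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}\label{sec:statement}

We study scattering by a medium contained in the cube $\Omega:=(-\frac12,\frac12)^3$. At wavenumber $k$, the electric field satisfies
\begin{equation}\label{eq:Maxwell}
k^{-2}\curl(\mu^{-1}\curl E)-\epsilon E=0\quad\text{in }\R^3,
\end{equation}
and our interest is in $k\gg1$. We write $\zeta:=\diag(\epsilon,\mu)$,
\[
a_k(u,v):=k^{-2}(\mu^{-1}\curl u,\curl v)_{L^2(\R^3)}-(\epsilon u,v)_{L^2(\R^3)},
\]
and $\|v\|^2_{H_k(\curl,\Omega)}:=k^{-2}\|\curl v\|^2_{L^2(\Omega)}+\|v\|^2_{L^2(\Omega)}$. Inner products are linear in the first argument. The trace and Hilbert--Schmidt norms of an operator are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{assumption}[Bounded lossless media]\label{ass:bounded}
$\epsilon$ and $\mu$ are measurable, real, symmetric matrix fields that equal $I$ outside $\Omega$, and $m^{-1}I\le\zeta\le mI$ for some $m\ge1$.
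\end{assumption}

\begin{assumption}[Variation of the coefficients]\label{ass:var}
There is $\Cvar\ge0$ such that
\begin{equation}\label{eq:var}
\int_{\R^3}|\zeta(x+y)-\zeta(x)|^2\,dx\le\Cvar|y|\quad\text{for all }y\in\R^3.
\end{equation}
\end{assumption}

If $\zeta$ has bounded variation, then \eqref{eq:var} holds with $\Cvar$ equal to $m$ times the total variation. This covers piecewise-Lipschitz coefficients on any finite Lipschitz partition, with edges, corners and junctions allowed, as well as homogeneous bodies of finite perimeter. Coefficients in $C^{0,1/2}(\R^3)$ also satisfy \eqref{eq:var}.

\paragraph{The scattering matrix.}
Let $L^2_t(\Sph)$ be the square-integrable tangential fields on the unit sphere. For $g\in L^2_t(\Sph)$ let $E^I_g(x):=\int_{\Sph}g(d)e^{\ri kd\cdot x}\,dd$. The total field $E_g\in H_{\rm loc}(\curl,\R^3)$ is the solution of \eqref{eq:Maxwell} for which $E_g-E_g^I$ is outgoing, i.e., satisfies the Silver--M\"uller condition. With $r=|x|$ and $\hat x=x/r$, the far-field operator $F(k)$ and the scattering matrix $S(k)$ are defined by
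\[
E_g-E^I_g=\frac{e^{\ri kr}}{r}(Fg)(\hat x)+O(r^{-2}),\qquad S:=I+\frac{\ri k}{2\pi}F.
\]
They are well defined for almost every $k\ge1$, and $S$ is an isometry (see \S\ref{sec:scattering}). The kernel $E^\infty(\hat x,d)$ of $F$ is the far-field pattern of the plane wave with direction $d$, as a linear function of its polarisation.

\paragraph{The Galerkin method.}
Let $\cT_h$ be a conforming mesh of $\Omega$ by straight tetrahedra $T$ with diameters $h_T\le h$, each containing a ball of radius $h_T/\sigma$. \emph{No relation between $\cT_h$ and $\zeta$ is assumed.} With $P_j$ the vector fields of polynomial degree at most $j$, and $p\ge1$, let $V_h$ consist of the fields in $H(\curl,\Omega)$ that belong on each element to $N_p:=P_{p-1}+x\times P_{p-1}$ (first N\'ed\'elec family) or, alternatively, to $P_p$ (second family). The Galerkin solution is $E_{g,h}\in H_{\rm loc}(\curl,\R^3)$ such that $E_{g,h}|_\Omega\in V_h$, $E_{g,h}-E_g^I$ is outgoing, and
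\begin{equation}\label{eq:Galerkin}
a_k(E_{g,h},v)=0\quad\text{for all compactly supported $v\in H(\curl,\R^3)$ with }v|_\Omega\in V_h.
\end{equation}
Eliminating the field outside $\Omega$ turns \eqref{eq:Galerkin} into the usual edge-element method with a transparent boundary condition on $\partial\Omega$; compare \cite[Chapter 10]{Mo} and \cite{MS21}. For every $k$ and every mesh, a Galerkin solution exists and its far-field pattern is unique (Lemma \ref{lem:exist}). This defines $F_h(k)$, $E_h^\infty$, and an isometry $S_h(k)$.

\paragraph{The measure of the error.}
For $K\ge1$ let
\begin{equation}\label{eq:Err}
\Err(K):=\frac1K\int_K^{2K}\frac{\|S(k)-S_h(k)\|_1}{k^2}\,dk.
\end{equation}
The normalisation reflects the fact that about $k^2$ incoming partial waves (channels) reach $\Omega$. Since $S$ and $S_h$ are isometries, $\|S-S_h\|_2^2\le2\|S-S_h\|_1$, and therefore
\begin{equation}\label{eq:ms}
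\frac1K\int_K^{2K}\!\int_{\Sph}\!\int_{\Sph}|E^\infty(\hat x,d)-E_h^\infty(\hat x,d)|^2\,d\hat x\,dd\,dk\le8\pi^2\,\Err(K).
\end{equation}
Likewise, $(S-I)^*(S-I)=2\Re(I-S)$ implies that $8\pi^2\,\Err(K)$ bounds the band average of $\big|\|F\|_2^2-\|F_h\|_2^2\big|$. Up to a constant, this is the error in the orientation-averaged scattering cross-section.

\begin{theorem}[The main result]\label{thm:main}
Given $m,\sigma\ge1$ there exist $C_1,C_2,C_3>0$ and $s\in(0,1)$ such that the following is true. If Assumptions \ref{ass:bounded} and \ref{ass:var} hold, $K\ge1$, $p\ge1$, and $Kh/p\le C_1$, then
\begin{equation}\label{eq:main}
\Err(K)\le C_2\bigg[K\Big(\frac{C_3Kh}{p}\Big)^{2p}+\Cvar\Big(\frac{Kh}{p}\Big)^{s}\bigg].
\end{equation}
\end{theorem}

Only the first term in \eqref{eq:main} contains the pollution factor $K$, and this term has the full order $2p$. The roughness of the medium enters only the second term, which is small once the number of unknowns per wavelength is large.

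\begin{corollary}[The $h$- and $hp$-versions]\label{cor:main}
Fix $m$, $\sigma$ and $\Cvar$. The following hold uniformly over all media satisfying Assumptions \ref{ass:bounded} and \ref{ass:var}.

(i) For each fixed $p$, $\Err(K)\to0$ as $K(Kh)^{2p}\to0$.

(ii) There are $c,C>0$ such that if $p\ge\max\{1,\log K\}$ and $Kh/p\le c$, then $\Err(K)\le C(Kh/p)^s$. Hence, on quasi-uniform meshes, any prescribed accuracy is reached with $\dim V_h=O(K^3)$.
\end{corollary}

Theorem \ref{thm:main} is deduced from a quasi-optimality result that needs no regularity at all. Let $A:=K^{-2}\epsilon^{-1}\curl\mu^{-1}\curl$, which is self-adjoint on $L^2(\R^3)$ with the inner product $(\epsilon u,v)_{L^2}$.

\begin{theorem}[Quasi-optimality for all bounded media]\label{thm:qo}
Given $m,\sigma\ge1$ there exist $C_1,C_2>0$ such that the following is true. Suppose that Assumption \ref{ass:bounded} holds, $K\ge1$, and $Kh/p\le C_1$. Let $(u_n)$ be an orthonormal basis of the spectral subspace of $A$ for the interval $(0,(128m)^2]$. Then
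\begin{equation}\label{eq:qo}
\Err(K)\le\frac{C_2}{K^2}\sum_n\min_{v_h\in V_h}\|u_n-v_h\|^2_{H_K(\curl,\Omega)}.
\end{equation}
\end{theorem}

Our last result concerns the exponent of $|y|$ in \eqref{eq:var}.

\begin{theorem}[The regularity exponent is optimal]\label{thm:sharp}
Given $p\ge1$, $\sigma\ge1$ and $\beta\in(0,1]$ there exists $c>0$ such that the following is true. Let $K\ge1$, and suppose that each element of $\cT_h$ contains a ball of radius $h/\sigma$. Then there is a medium that satisfies Assumption \ref{ass:bounded} with $m=2$, and \eqref{eq:var} with right-hand side $|y|^\beta$, for which
\[
\Err(K)\ge c\min\{1,Kh^\beta\}.
\]
\end{theorem}

If $\beta<1$, $p\ge\beta/(1-\beta)$ and $h\sim K^{-1-1/p}$, then $K(Kh)^{2p}\to0$ as $K\to\infty$, whereas $Kh^\beta\gtrsim1$. Corollary \ref{cor:main}(i) therefore becomes false if $|y|$ in \eqref{eq:var} is replaced by $|y|^\beta$ with any $\beta<1$. The case $\beta=1$ shows that the second term in \eqref{eq:main} cannot be dropped.

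\begin{remark}[Media that depend on the frequency]
The constants in Theorem \ref{thm:main} depend only on $m$ and $\sigma$. The theorem thus also applies to photonic crystals and disordered media with structure on the scale of the wavelength, for which $\Cvar\sim K$.
\end{remark}

\begin{remark}[What is not proved]
The bounds are averages over the band $[K,2K]$ and over the incident waves. We make no claim about a prescribed frequency, a prescribed direction, or the field inside the scatterer. Perfect conductors, absorbing media, perfectly matched layers (PMLs) and quadrature errors are not treated. The exponent $s$ comes from a Meyers-type estimate and has not been optimised.
\end{remark}

\subsection{The context and novelty of the main result}\label{sec:context}

\paragraph{State of the art for fixed polynomial degree.}
Let $\Csol$ be the $L^2\to L^2$ norm of the solution operator on the computational domain, with the equation scaled as in \eqref{eq:Maxwell}. Chaumont-Frelet, Galkowski and Spence \cite{CGS} proved that the relative error of edge elements is small, for data oscillating at frequency $k$, when $(kh)^{2p}\Csol$ is small. Their theorem, which is the starting point of this paper, builds on the Helmholtz analysis in \cite{GS}; see \cite{LW} for the constant-coefficient impedance problem. It requires piecewise $C^{p,1}$ permittivity, piecewise $C^p$ permeability, $C^{p+1}$ interfaces that do not meet, and curved elements that follow these interfaces. When $\Csol\sim k$, the condition is that $k(kh)^{2p}$ be small, in agreement with the dispersion analysis in \cite{Ai}.

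\paragraph{State of the art for growing polynomial degree.}
The $hp$-FEM with $kh/p$ small and $p\gtrsim\log k$ is known to be free of pollution in several settings. For Maxwell, these are constant coefficients \cite{MS21,MS24} and piecewise-analytic coefficients \cite{MW}. For Helmholtz, see \cite{MS10,BCM} and \cite{GMS}, where analyticity is relaxed to Gevrey regularity at boundaries. These results use fitted meshes and need $\Csol$ to be polynomially bounded.

\paragraph{What is known about $\Csol$.}
For Maxwell scattering, $\Csol\lesssim k$ is known under a monotonicity condition on the coefficients \cite{CMS} and for smooth nontrapping perfect conductors \cite{OSWZ}. Ordinary dielectrics fall outside these results. Indeed, a smooth, strictly convex body that is denser than its surroundings traps waves by total internal reflection, and for Helmholtz $\Csol$ then grows faster than any polynomial along a sequence of frequencies \cite{PV}. For Helmholtz in three dimensions, \cite{LSW} gives $\Csol\lesssim k^{19/2+\varepsilon}$ outside a small set of frequencies under any trapping. The ray-adapted meshes of \cite{AGS} reduce the cost of trapping, but inside the cavity they still have to be refined according to $\Csol$.

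\paragraph{Rough coefficients and unfitted meshes.}
At a fixed frequency, edge elements converge for rough coefficients; see \cite{CFR,CE}. In the resulting mesh conditions, the power of $kh$ is limited by the regularity of the solution rather than by $p$. For merely bounded coefficients, convergence can be arbitrarily slow, even for scalar problems \cite{BO}. Unfitted meshes for the Helmholtz equation with a rough zeroth-order coefficient are analysed in \cite{BCG}, under a monotonicity condition.

Theorem \ref{thm:main} dispenses at once with piecewise smoothness, with fitted meshes, and with the bound on $\Csol$, while keeping the best mesh conditions of the smooth nontrapping theory. We know of no earlier wavenumber-explicit result for Maxwell scattering that does this. The price is that the conclusion is an average, whereas \cite{CGS} bounds the full field at each frequency.

\paragraph{Summary of the ideas behind the proof.}
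The following count explains the form of \eqref{eq:main}. The cube carries about $K^3$ states of frequency at most $K$, and these communicate with infinity through about $K^2$ channels. The mean time that a wave spends in the medium is therefore bounded, however long individual waves are trapped; this is familiar in the physics of disordered media \cite{Pi}. The mean phase error is then the same as in free space. Moreover, the interfaces affect only about $K^2$ of the states, that is, boundedly many per channel.

The proof has three steps and uses no duality argument.
\begin{itemize}
\item[(i)] We regard the Galerkin method as the exact problem with a constraint. This gives a formula of Kre\u\i n type for $S-S_h$, which we estimate by the trace-class methods of Birman and Kre\u\i n \cite{BK,Ya}. The weak-$L^1$ estimate in Lemma \ref{lem:weak} is a variant of known ones; see \cite{AENSS}.
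\item[(ii)] The divergence conformity factor, which must be small in \cite{CGS}, need not be small for our media. We show instead that it is small off a subspace of controlled codimension. This is a quantitative form of the observation in \cite{CFR} that discrete compactness does not depend on the coefficients.
\item[(iii)] We split the fields $u_n$ into a band-limited part and a remainder, as in \cite{MS10}. A commutator estimate and the perturbation argument of Meyers \cite{Me} show that the remainders have total energy $O(\Cvar K^2)$, rather than $O(K^3)$.
\end{itemize}

\subsection{Outline}
\S\ref{sec:abstract} gives an abstract form of Theorem \ref{thm:qo}, which is proved in \S\ref{sec:absproof}. \S\ref{sec:fields} studies fields of bounded frequency in rough media, and \S\ref{sec:FEM} collects properties of N\'ed\'elec elements. \S\ref{sec:scattering} shows that the Maxwell problem fits the abstract framework. Theorems \ref{thm:main} and \ref{thm:qo} are proved in \S\ref{sec:proof}, and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}. In \S\ref{sec:fields}--\S\ref{sec:proof}, $C$ denotes a constant depending only on $m$ and $\sigma$.

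\section{The main result in abstract form}\label{sec:abstract}

\subsection{Abstract framework and assumptions}

For a bounded operator $X$ and $\tau>0$, let $n(\tau,X)$ be the rank of $1_{(\tau,\infty)}(|X|)$. This is the least codimension of a closed subspace on which $\|Xv\|\le\tau\|v\|$, and
\begin{equation}\label{eq:n}
n(\tau,X)=n(\tau,X^*)\le\tau^{-2}\|X\|_2^2.
\end{equation}

Let $A\ge0$ be self-adjoint on a separable Hilbert space $\cV$. Let $\cH$ be its form domain, with $\|v\|_\cH:=\|(A+1)^{1/2}v\|_\cV$. Functions of $A$ also act on $\cH$, and unless otherwise indicated, norms and adjoints in this section and the next are those of $\cH$. Put $\Pi_0:=1_{\{0\}}(A)$ and $\Pi_1:=I-\Pi_0$. Given a closed subspace $\cH_h\subset\cH$, let $\Lambda$ be its orthogonal complement and $Q$ the orthogonal projection onto $\Lambda$. Thus $\|Qv\|$ is the best-approximation error of $v$.

\begin{assumption}\label{ass:abs1}
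There is $C_0\ge1$ such that the following hold.

(i) $\|Q\Pi_1v_h\|\le\frac1{256}\|v_h\|+C_0\|\Pi_1v_h\|_\cV$ for all $v_h\in\cH_h$.

(ii) With $L:=(128C_0)^2$ and $\Theta:=1_{(0,L]}(A)$, the operator $Q\Theta$ is Hilbert--Schmidt.
\end{assumption}

Let $\Theta':=1_{(L,\infty)}(A)$. For $\Im z>0$ define operators on $\Lambda$ by
\[
\cR(z):=Q(A+1)(A-z)^{-1}|_\Lambda,\qquad M(z):=Q\Theta(A-z)^{-1}|_\Lambda.
\]
By the functional calculus,
\begin{equation}\label{eq:split}
\cR(z)=Q(\Pi_1-z^{-1}\Pi_0)|_\Lambda+(1+z)\,Q(A-z)^{-1}\Theta'|_\Lambda+(1+z)M(z).
\end{equation}
We use the following classical result; see \cite[\S6.1]{Ya}.

\begin{theorem}[Boundary values]\label{thm:BE}
If $A$ is self-adjoint and $G$ is Hilbert--Schmidt, then for almost every $t\in\R$ the operator $G(A-t-\ri y)^{-1}G^*$ converges in the Hilbert--Schmidt norm as $y\downarrow0$.
\end{theorem}

Hence $M(z)$ and $\cR(z)$ have boundary values $M(t)$ and $\cR(t)$ for almost every $t\in[1,4]$, and $\Im\cR(t)=(1+t)\Im M(t)\ge0$.

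\begin{assumption}[Abstract scattering matrices]\label{ass:abs2}
For almost every $t\in[1,4]$, $S$ and $S_h$ are contractions on a Hilbert space $\mathcal G$, and there are bounded operators $\Gamma:\Lambda\to\mathcal G$ and $Z:\mathcal G\to\Lambda$ such that
\begin{equation}\label{eq:Krein}
\Gamma^*\Gamma=\Im\cR(t),\qquad\cR(t)Z=\Gamma^*S,\qquad S-S_h=2\ri\,\Gamma Z.
\end{equation}
Here $S$, $S_h$, $\Gamma$ and $Z$ depend on $t$, and $\|S-S_h\|_1$ is measurable in $t$.
\end{assumption}

\subsection{The main abstract theorem}

\begin{theorem}[The main result in abstract form]\label{thm:abs}
Under Assumptions \ref{ass:abs1} and \ref{ass:abs2}, there is $C$, depending only on $C_0$, such that
\[
\int_1^4\|S-S_h\|_1\,dt\le C\|Q\Theta\|_2^2.
\]
\end{theorem}

\begin{lemma}[Application to Maxwell]\label{lem:Maxwell}
Let Assumption \ref{ass:bounded} hold and $K\ge1$. Let $\cV$ be $L^2(\R^3)$ with inner product $(\epsilon u,v)_{L^2}$, let $A:=K^{-2}\epsilon^{-1}\curl\mu^{-1}\curl$, so that $\cH=H(\curl,\R^3)$, and let $\cH_h:=\{v\in\cH:v|_\Omega\in V_h\}$. There is $c>0$, depending only on $m$ and $\sigma$, such that if $Kh/p\le c$ then

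(a) Assumption \ref{ass:abs1} holds with $C_0=m$, and

(b) Assumption \ref{ass:abs2} holds for the operators $S(k)$ and $S_h(k)$ of \S\ref{sec:statement}, with $t=k^2/K^2$.
\end{lemma}

Lemma \ref{lem:Maxwell} is proved in \S\ref{sec:scattering}.

\section{Proof of Theorem \ref{thm:abs} (the main abstract theorem)}\label{sec:absproof}

The first term in \eqref{eq:split} would be bounded below if $\Pi_1$ commuted with $Q$. The next lemma counts the directions in which this fails appreciably.

\begin{lemma}[Divergence conformity up to finite rank]\label{lem:rank}
Under Assumption \ref{ass:abs1},
\[
n\big(\tfrac1{32},(I-Q)\Pi_1Q\big)\le64^2(C_0+2)^2\|Q\Theta\|_2^2.
\]
\end{lemma}

\begin{proof}
Given $w_h\in\cH_h$, let
\[
v_h:=w_h-(I-Q)\Theta w_h=\Pi_0w_h+\Theta'w_h+Q\Theta w_h.
\]
Then $v_h\in\cH_h$, $\|v_h\|\le2\|w_h\|$, and $\|\Pi_1v_h\|_\cV\le L^{-1/2}\|w_h\|+\|Q\Theta w_h\|$. Moreover, $\Pi_1w_h=\Pi_1v_h+\Theta w_h-\Pi_1Q\Theta w_h$. By Assumption \ref{ass:abs1}(i) and the choice of $L$,
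\[
\|Q\Pi_1w_h\|\le\|Q\Pi_1v_h\|+2\|Q\Theta w_h\|\le\tfrac1{64}\|w_h\|+(C_0+2)\|Q\Theta w_h\|.
\]
Put $\tau:=(64(C_0+2))^{-1}$. On a subspace of $\cH_h$ of codimension at most $n(\tau,Q\Theta)$, the right-hand side is at most $\frac1{32}\|w_h\|$. Thus $n(\frac1{32},Q\Pi_1(I-Q))\le n(\tau,Q\Theta)$, and \eqref{eq:n} gives the result.
\end{proof}

\begin{lemma}[Averaged bounds on $M(t)$]\label{lem:weak}
For every $\tau>0$,
\[
\int_\R\tr\Im M(t)\,dt\le\pi\|Q\Theta\|_2^2\quad\text{and}\quad\int_\R n(\tau,M(t))\,dt\le\frac{4\pi}{\tau}\|Q\Theta\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $b:=\|Q\Theta\|_2^2$. Recall that if $\phi$ is holomorphic with $\Im\phi\ge0$ in the upper half-plane and $-\ri y\,\phi(\ri y)\to b$ as $y\to\infty$, then $\phi$ is the Cauchy transform of a positive measure of mass $b$. In that case
\begin{equation}\label{eq:Herglotz}
\int_\R\Im\phi(t+\ri y)\,dt=\pi b\quad\text{for all }y>0.
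\end{equation}
The operator $M(z)$ is of trace class, $\Im M(z)\ge0$, and $-\ri yM(\ri y)\to Q\Theta|_\Lambda$ in the trace norm. So \eqref{eq:Herglotz} applies to $\phi=\tr M$, and Fatou's lemma gives the first bound.

For the second, let $X:=I-\ri M/\tau$. Since $\Re X\ge I$, we have $\|X^{-1}\|\le1$, both for $\Im z>0$ and for the boundary values. The operator $\widetilde M:=MX^{-1}$ satisfies
\[
\Im\widetilde M=(X^{-1})^*\big(\Im M+\tau^{-1}M^*M\big)X^{-1}\ge\tau^{-1}\widetilde M^*\widetilde M.
\]
Since $X(\ri y)\to I$ as $y\to\infty$, \eqref{eq:Herglotz} also applies to $\phi=\tr\widetilde M$. Fatou's lemma then gives $\int_\R\|\widetilde M(t)\|_2^2\,dt\le\pi\tau b$.

If $\|Mv\|\ge\tau\|v\|$, then $\|Xv\|\le2\tau^{-1}\|Mv\|$, so that $\|\widetilde MXv\|=\|Mv\|\ge\frac\tau2\|Xv\|$. As $X$ is injective, $n(\tau,M(t))\le4\tau^{-2}\|\widetilde M(t)\|_2^2$. Integrating in $t$ completes the proof.
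\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Fix $t\in[1,4]$ at which the boundary values exist and \eqref{eq:Krein} holds. There is a closed subspace $\Lambda_0\subset\Lambda$, of codimension at most
\[
r(t):=n\big(\tfrac1{32},(I-Q)\Pi_1Q\big)+n\big(\tfrac1{80},M(t)\big),
\]
on which $\|(I-Q)\Pi_1\lambda\|\le\frac1{32}\|\lambda\|$ and $\|M(t)\lambda\|\le\frac1{80}\|\lambda\|$. For $\lambda\in\Lambda$,
\[
\|(\Pi_1-t^{-1}\Pi_0)\lambda\|\ge\tfrac14\|\lambda\|\quad\text{and}\quad(I-Q)(\Pi_1-t^{-1}\Pi_0)\lambda=(1+t^{-1})(I-Q)\Pi_1\lambda.
\]
The second term in \eqref{eq:split} has norm at most $5/(L-4)\le\frac1{16}$. Therefore
\[
\|\cR(t)\lambda\|\ge\big(\tfrac14-\tfrac2{32}-\tfrac1{16}-\tfrac5{80}\big)\|\lambda\|=\tfrac1{16}\|\lambda\|\quad\text{for all }\lambda\in\Lambda_0.
\]
Thus $\cR(t)|_{\Lambda_0}$ has a left inverse $\mathcal L:\Lambda\to\Lambda_0$ with $\|\mathcal L\|\le16$.

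Let $\Pi$ be the orthogonal projection of $\mathcal G$ onto $\{g:Zg\in\Lambda_0\}$, so that $I-\Pi$ has rank at most $r(t)$. By \eqref{eq:Krein}, $(S-S_h)\Pi=2\ri\,\Gamma\mathcal L\Gamma^*S\Pi$. Since $\|S-S_h\|\le2$,
\[
\|S-S_h\|_1\le2r(t)+32\|\Gamma\|_2^2\le2r(t)+160\tr\Im M(t).
\]
Now integrate over $[1,4]$ and apply Lemmas \ref{lem:rank} and \ref{lem:weak}.
\end{proof}

\section{Fields of bounded frequency in rough media}\label{sec:fields}

In this section we dilate space by the factor $K$, so that $A=\epsilon^{-1}\curl\mu^{-1}\curl$. The cube then has volume $K^3$, and \eqref{eq:var} becomes
\begin{equation}\label{eq:varK}
\int_{\R^3}|\zeta(x+y)-\zeta(x)|^2\,dx\le\Cvar K^2|y|.
\end{equation}
For $U=(E,H)$ let $DU:=(\curl H,\curl E)$. The operator $\cB:=\zeta^{-1}D$ is self-adjoint in the inner product $(\zeta U,U')_{L^2}$. The operator $\cB^2$ is block diagonal, with first block $A$. With $L=(128m)^2$, let $Y$ be the range of $1_{(0,L]}(\cB^2)$. Then $\cB$ maps $Y$ to $Y$ with norm at most $\sqrt L$, and $(u,0)\in Y$ for every $u$ in the range of $\Theta$. Since $Y$ is orthogonal to $\ker\cB$, which contains the gradients,
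\begin{equation}\label{eq:system}
DU=\zeta\cB U\quad\text{and}\quad\dive(\zeta U)=0\quad\text{for all }U\in Y.
\end{equation}
Here and below, $\dive$, $\nabla$ and the Helmholtz decomposition act on $E$ and $H$ separately.

Fix an orthonormal basis $(U_n)$ of $Y$. We identify a bounded operator $X:Y\to L^2(\R^3)$ with the sequence-valued function $(XU_n)_n$, and we set
\[
|X|(x):=\Big(\sum_n|XU_n(x)|^2\Big)^{1/2},\qquad\|X\|_{L^r}:=\big\||X|\big\|_{L^r(\R^3)}.
\]
Then $\|X\|_{L^2}=\|X\|_2$, and $|X\cB|\le\sqrt L\,|X|$ almost everywhere. Let $\iota:Y\to L^2(\R^3)$ be the inclusion.

\subsection{A local bound on the number of states}

Trace estimates of the following type are known; see \cite{KKS}. We give a short proof.

\begin{lemma}\label{lem:local}
Under Assumption \ref{ass:bounded}, $\int_{B(x,1)}|\iota|^2\le C$ for all $x\in\R^3$.
\end{lemma}

\begin{proof}
Regard a field $W$ supported in $B(x,3)$ as a field on the torus of side $2\pi$. Let $j\ge1$, and suppose that the Fourier coefficients of $W$ vanish for $|\xi|<j$; this amounts to at most $Cj^3$ linear conditions. The Helmholtz decomposition $W=W'+\nabla\phi$ on the torus then satisfies $\|W'\|\le j^{-1}\|DW\|$ and $\|\phi\|\le j^{-1}\|W\|$, with all norms in $L^2$. From
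\[
m^{-1}\|W\|^2\le(\zeta W,W)=(\zeta W,W')-(\dive(\zeta W),\phi)
\]
we obtain
\begin{equation}\label{eq:Poincare}
\|W\|\le Cj^{-1}\big(\|DW\|+\|\dive(\zeta W)\|\big).
\end{equation}
For $l=1,2$, let $\chi_l$ be a smooth cutoff that equals $1$ on $B(x,l)$ and is supported in $B(x,l+1)$. The set of $U\in Y$ for which $\chi_1U$, $\chi_2U$ and $\chi_2\cB U$ all satisfy the conditions above has codimension at most $Cj^3$. On it, \eqref{eq:Poincare} and \eqref{eq:system} give
\[
\|\chi_1U\|\le Cj^{-1}\big(\|\chi_2U\|+\|\chi_2\cB U\|\big)\le Cj^{-2}\|U\|.
\]
The $n$th singular value of $\chi_1\iota$ is therefore at most $Cn^{-2/3}$, and these numbers are square summable.
\end{proof}

\subsection{The high-frequency part is controlled by the variation}

Fix $\psi\in C_c^\infty(\R^3)$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Given $N\ge1$ and $0<\delta\le1$, let $\rho_\delta$ be the convolution kernel of the Fourier multiplier $\psi(\delta\xi/N)$, and define
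\[
W_\delta:Y\to L^2(\R^3),\qquad W_\delta U:=U-\rho_\delta*U.
\]

\begin{lemma}\label{lem:high}
There are $N\ge1$ and $q>2$, depending only on $m$, such that under Assumptions \ref{ass:bounded} and \ref{ass:var}, $|\rho_1*\iota|\le C$ and
\begin{equation}\label{eq:high}
\|W_\delta\|_2^2+\|DW_\delta\|_2^2\le C\,\Cvar K^2\,\delta^{1-2/q}\quad\text{for all }0<\delta\le1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an equation for $W_\delta$.} Define the commutator
\[
G_\delta U(x):=\int_{\R^3}\rho_\delta(y)\big(\zeta(x-y)-\zeta(x)\big)U(x-y)\,dy,
\]
so that $\zeta W_\delta U-G_\delta U=\zeta U-\rho_\delta*(\zeta U)$. By \eqref{eq:system},
\begin{equation}\label{eq:W}
\dive(\zeta W_\delta-G_\delta)=0\quad\text{and}\quad DW_\delta=(\zeta W_\delta-G_\delta)\cB.
\end{equation}
Let $\PP$ be the $L^2$-orthogonal projection onto divergence-free fields and $\PP^\perp:=I-\PP$. The first identity in \eqref{eq:W} gives
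\[
\PP^\perp W_\delta=\PP^\perp(I-\zeta/m)W_\delta+m^{-1}\PP^\perp G_\delta.
\]
Next, $\PP=D(-\Delta)^{-1}D$, and the Fourier transform of $W_\delta U$ vanishes for $|\xi|<N$. Hence $\PP W_\delta=\KK DW_\delta$, where $\KK$ is $D(-\Delta)^{-1}$ composed with the multiplier $1-\psi(2\xi/N)$. The convolution kernel of $\KK$ is integrable, and by scaling its $L^1$ norm is $C_\psi/N$ with $C_\psi$ depending only on $\psi$. Adding the two projections and using the second identity in \eqref{eq:W}, we obtain
\begin{equation}\label{eq:fixed}
W_\delta=\mathcal S(W_\delta)+m^{-1}\PP^\perp G_\delta-\KK G_\delta\cB,\qquad\mathcal S(X):=\PP^\perp(I-\zeta/m)X+\KK\zeta X\cB.
\end{equation}

\emph{Step 2: $\mathcal S$ is a contraction.} We have $|I-\zeta/m|\le1-m^{-2}$. The entries of $\PP^\perp$ are products of Riesz transforms, so $\PP^\perp$ is bounded on $\ell^2$-valued $L^4$. It has norm $1$ on $\ell^2$-valued $L^2$. By interpolation we can fix $q\in(2,4)$ such that $\PP^\perp(I-\zeta/m)$ has norm at most $1-m^{-2}/2$ on $\ell^2$-valued $L^q$. Then fix $N$ such that $C_\psi m\sqrt L/N\le m^{-2}/4$.

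With these choices, $\mathcal S$ has norm at most $1-m^{-2}/4$ with respect to each of the operator norm, $\|\cdot\|_{L^2}$, and $\|\cdot\|_{L^q}$. So $W_\delta$ is the sum of the Neumann series for \eqref{eq:fixed} in the operator norm. The same series shows that, whenever $\|G_\delta\|_{L^2}<\infty$,
\begin{equation}\label{eq:WG}
\|W_\delta\|_{L^r}\le C\|G_\delta\|_{L^r}\quad\text{for }r\in\{2,q\}.
\end{equation}

\emph{Step 3: bounds on the commutator.} By the Minkowski and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:G}
|G_\delta|^2\le\omega_\delta\cdot\big(|\rho_\delta|*|\iota|^2\big),\qquad\omega_\delta(x):=\int_{\R^3}|\rho_\delta(y)|\,|\zeta(x-y)-\zeta(x)|^2\,dy.
\end{equation}
Here $\omega_\delta\le C$, and $\int\omega_\delta\le C\Cvar K^2\delta$ by \eqref{eq:varK}.

First take $\delta=1$. Since $\rho_1$ is a Schwartz function, Lemma \ref{lem:local} gives $|\rho_1|*|\iota|^2\le C$, and hence also $|\rho_1*\iota|\le C$. Thus $|G_1|^2\le C\omega_1\le C$. By \eqref{eq:WG},
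\[
\|W_1\|_{L^q}^q\le C\int\omega_1\le C\Cvar K^2.
\]
For general $\delta$, we insert $|\iota|^2\le2|\rho_1*\iota|^2+2|W_1|^2\le C+2|W_1|^2$ into \eqref{eq:G}. By the inequalities of H\"older and Young,
\begin{align*}
\|G_\delta\|_{L^2}^2&\le C\int\omega_\delta+C\|\omega_\delta\|_{L^{q/(q-2)}}\|W_1\|_{L^q}^2\\
&\le C\Cvar K^2\delta+C(\Cvar K^2\delta)^{1-2/q}(\Cvar K^2)^{2/q}\le C\Cvar K^2\delta^{1-2/q}.
\end{align*}
The bound on $W_\delta$ in \eqref{eq:high} now follows from \eqref{eq:WG}, and the bound on $DW_\delta$ from \eqref{eq:W}.
\end{proof}

\section{Properties of N\'ed\'elec finite elements}\label{sec:FEM}

Let $\widehat T$ be a regular reference tetrahedron. Let $H^1(\curl,\widehat T)$ consist of the fields in $H^1(\widehat T)$ whose curl is in $H^1(\widehat T)$. We use the commuting interpolation operator of Melenk and Rojik. The following properties are contained in \cite[Theorem 2.10]{MR}; see also \cite[\S8]{MS21}. In those papers the lowest order is $p=0$.

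\begin{theorem}[Projection-based interpolation]\label{thm:MR}
There are linear projections $\widehat\cJ$ from $H^1(\curl,\widehat T)$ onto $N_p$, and a constant $C$ independent of $p$, such that the following hold.

(i) $\|v-\widehat\cJ v\|_{H(\curl,\widehat T)}\le C\|v\|_{H^1(\curl,\widehat T)}$.

(ii) If $\curl v\in P_{p-1}$, then $\curl\widehat\cJ v=\curl v$ and $\|v-\widehat\cJ v\|_{L^2(\widehat T)}\le Cp^{-1}|v|_{H^1(\widehat T)}$.

(iii) Applying $\widehat\cJ$ element by element, through the covariant Piola map, defines an operator $\cJ$ that maps fields in $H(\curl,\Omega)$ which are elementwise in $H^1(\curl)$ into the first-family space, and hence into $V_h$.
\end{theorem}

The next lemma is applied on the dilated mesh of \S\ref{sec:fields}. For $\Xi\ge1$ let
\[
\cN_T(u)^2:=\sum_{j\ge0}(2\Xi)^{-2j}\|\nabla^ju\|^2_{L^2(T)},
\]
where $|\nabla^ju|$ is the Euclidean norm of the tensor of $j$th derivatives.

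\begin{lemma}[Interpolation of band-limited fields]\label{lem:band}
There is $C_*$, depending only on $\sigma$, such that the following is true. If the Fourier transform of $u\in L^2(\R^3)$ is supported in $\{|\xi|\le\Xi\}$ and $C_*\Xi h_T/p\le\frac12$, then
\[
\|u-\cJ u\|_{H(\curl,T)}\le C\,\Xi\,(C_*\Xi h_T/p)^p\,\cN_T(u).
\]
\end{lemma}

\begin{proof}
By the definition of $\cN_T$, there is $x_0\in T$ such that $|\nabla^ju(x_0)|\le(2\Xi)^j|T|^{-1/2}\cN_T(u)$ for all $j$. Let $\hat x\mapsto B\hat x+b$ map $\widehat T$ onto $T$, and let $\hat u(\hat x):=B^\top u(B\hat x+b)$. This field is entire. Let $R_l$ be the sum of the terms of degree at least $l$ in its Taylor series at the preimage of $x_0$. Since $|B|\le Ch_T$ and $j!\ge(p/e)^j$ for $j\ge p$, we have for $l\in\{p,p+1\}$ and $C_*$ sufficiently large
\[
\|R_l\|_{H^2(\widehat T)}\le Ch_T|T|^{-1/2}\cN_T(u)\sum_{j\ge l}\frac{(C\Xi h_T)^j}{j!}\le Ch_T|T|^{-1/2}\cN_T(u)\Big(\frac{C_*\Xi h_T}{p}\Big)^l.
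\]
The operator $I-\widehat\cJ$ annihilates $P_{p-1}$. By Theorem \ref{thm:MR}(ii), $\curl(I-\widehat\cJ)$ annihilates $P_p$. Theorem \ref{thm:MR}(i) and scaling therefore give
\begin{align*}
\|u-\cJ u\|_{L^2(T)}&\le Ch_T^{-1}|T|^{1/2}\|R_p\|_{H^2(\widehat T)},\\
\|\curl(u-\cJ u)\|_{L^2(T)}&\le Ch_T^{-2}|T|^{1/2}\|R_{p+1}\|_{H^2(\widehat T)},
\end{align*}
and the result follows.
\end{proof}

\section{Proof of Lemma \ref{lem:Maxwell} (the application to Maxwell)}\label{sec:scattering}

We return to the original coordinates. Throughout, $\chi$ denotes a real, smooth, compactly supported cutoff equal to $1$ near $\overline\Omega$. If $v\in\cH$ vanishes in $\Omega$, then $v\in\cH_h$ and $Qv=0$. We may therefore define $Qv:=Q(\chi v)$ for all $v\in H_{\rm loc}(\curl,\R^3)$.

\subsection{Proof of Part (a)}

Reflection across the faces of the cube, followed by multiplication by a fixed cutoff, gives an extension operator $\mathcal X:H_K(\curl,\Omega)\to\cH$ of norm at most $C$ for all $K\ge1$. For $v\in\cH$ and $v_h\in V_h$, the field $v-\mathcal X(v|_\Omega-v_h)$ lies in $\cH_h$. Hence
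\begin{equation}\label{eq:Q}
\|Qv\|_\cH\le C\min_{v_h\in V_h}\|v-v_h\|_{H_K(\curl,\Omega)}.
\end{equation}

Let $v_h\in\cH_h$ and $z:=\PP v_h$. Then $z\in H^1(\R^3)$, $\curl z=\curl v_h$, and $\|\nabla z\|_{L^2}=\|\curl v_h\|_{L^2}\le CK\|v_h\|_\cH$. For both N\'ed\'elec families, $\curl z\in P_{p-1}$ on each element. By Theorem \ref{thm:MR}(ii), scaling, and \eqref{eq:Q},
\[
\|Qz\|_\cH\le C\|z-\cJ z\|_{L^2(\Omega)}\le C(Kh/p)\|v_h\|_\cH.
\]
The projections $\PP$ and $\Pi_1$ have the same kernel, namely the curl-free fields. Thus $\Pi_1v_h=z-\Pi_0z$ and $z=\PP\Pi_1v_h$, so that
\[
\|\Pi_0z\|_\cH=\|\Pi_0z\|_\cV\le\|z\|_\cV\le m\|\Pi_1v_h\|_\cV.
\]
These two estimates give Assumption \ref{ass:abs1}(i) with $C_0=m$ when $Kh/p$ is small.

Lemma \ref{lem:local} and the bound $|\iota\cB|\le\sqrt L|\iota|$ show that $\chi\Theta$ is Hilbert--Schmidt on $\cH$ for every $\chi$. Since $Q\Theta=Q\chi\Theta$, Assumption \ref{ass:abs1}(ii) holds.

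\subsection{The flux identity and the existence of solutions}

We call $u\in H_{\rm loc}(\curl,\R^3)$ a \emph{wave with incoming amplitude $g$} if, outside some ball, $u-E_g^I$ is an outgoing solution of the vacuum equations. If $u^\infty$ is the far-field pattern of $u-E_g^I$, the \emph{outgoing amplitude} of $u$ is $o:=g+\frac{\ri k}{2\pi}u^\infty$. For two waves, the number $[u_1,u_2]:=a_k(u_1,\chi u_2)$ does not depend on $\chi$, provided $\chi=1$ on a sufficiently large ball. We record the standard flux identity:
\begin{equation}\label{eq:flux}
[u_1,u_2]-\overline{[u_2,u_1]}=-\frac{8\pi^2\ri}{k^3}\Big((o_1,o_2)_{L^2(\Sph)}-(g_1,g_2)_{L^2(\Sph)}\Big).
\end{equation}
To check it, note that $a_k$ is Hermitian. By Green's formula outside a large ball, the left-hand side therefore equals
\[
k^{-2}\int_{|x|=r}\big((\hat x\times\curl u_1)\cdot\overline{u_2}-u_1\cdot(\hat x\times\curl\overline{u_2})\big)
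\]
for all large $r$. For smooth $g_j$, insert the expansion
\[
u_j=\frac{2\pi}{\ri kr}\big(e^{\ri kr}o_j(\hat x)-e^{-\ri kr}g_j(-\hat x)\big)+O(r^{-2}),
\]
which can be differentiated, and let $r\to\infty$. The general case follows by density.

\begin{lemma}[The Galerkin solution]\label{lem:exist}
For every $k>0$ and every mesh, there is a continuous linear map $g\mapsto E_{g,h}$ whose values solve the Galerkin problem. The far-field pattern is the same for all solutions, and $S_h$ is an isometry.
\end{lemma}

\begin{proof}
The exterior problem for the cube with prescribed tangential trace is well posed \cite[Chapter 10]{Mo}. For $w\in V_h$, let $\mathcal Ew$ equal $w$ in $\Omega$, and let it be the outgoing vacuum solution with the same tangential trace outside. Let $E^0_g$ vanish in $\Omega$, and let it be the total field for scattering of $E^I_g$ by the perfect conductor $\Omega$ outside. The Galerkin solutions are the fields $E_g^0+\mathcal Ew$ for which $w$ solves the square linear system
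\[
[\mathcal Ew,\mathcal Ev]=-[E_g^0,\mathcal Ev]\quad\text{for all }v\in V_h.
\]
Suppose that $v$ satisfies $[\mathcal Ew,\mathcal Ev]=0$ for all $w$. Taking $w=v$ and using \eqref{eq:flux} gives $(\mathcal Ev)^\infty=0$. By Rellich's lemma and analyticity, $\mathcal Ev=0$ outside $\Omega$, and so $[E_g^0,\mathcal Ev]=0$. The system is therefore solvable, and we select its solution of least norm.

Every Galerkin solution satisfies $[E_{g,h},E_{g,h}]=0$ by \eqref{eq:Galerkin}. By \eqref{eq:flux}, its outgoing amplitude has the same norm as $g$. The case $g=0$ gives uniqueness of the far-field pattern.
\end{proof}

With $t=k^2/K^2$ we have $t\,a_k(u,v)=(u,v)_\cH-(1+t)(u,v)_\cV$. We call $f\in\cH$ a \emph{local source} if $(f,v)_\cH=0$ for all $v\in\cH$ that vanish on some fixed ball. Every element of $\Lambda$ is a local source.

\begin{lemma}[Limiting absorption at almost every frequency]\label{lem:lap}
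For almost every $t\in[1,4]$ the following holds for every local source $f$. As $y\downarrow0$, $(A+1)(A-t-\ri y)^{-1}f$ converges in $H_{\rm loc}(\curl,\R^3)$. Its limit $u_f$ is the unique outgoing solution of
\begin{equation}\label{eq:uf}
t\,a_k(u_f,v)=(f,v)_\cH\quad\text{for all compactly supported }v\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
Take cutoffs $\chi_j$ equal to $1$ on $B(0,j)$, and apply Theorem \ref{thm:BE} to each $G_j:=\chi_j\Theta$. Discard the resulting null sets and the countably many eigenvalues of $A$. For large $j$ we have $f=\chi_j^*f$, with the adjoint taken in $\cH$, and thus
\[
\chi_j\Theta(A-z)^{-1}f=G_j(A-z)^{-1}G_j^*f.
\]
This converges as $z=t+\ri y\to t$. So does $(A-z)^{-1}(I-\Theta)f$, because $[1,4]$ has positive distance from $\{0\}\cup[L,\infty)$. Hence $u(z):=f+(1+z)(A-z)^{-1}f$ converges locally, and the limit satisfies \eqref{eq:uf}.

If $\chi=1$ on a sufficiently large ball, then $(1-\chi)u(z)$ is the vacuum resolvent applied to a smooth source supported in the support of $\nabla\chi$. This source converges as $y\downarrow0$, by interior regularity. The limit is therefore outgoing.

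Finally, by \eqref{eq:flux} and Rellich's lemma, an outgoing solution with $f=0$ has compact support. It vanishes because $t$ is not an eigenvalue of $A$.
\end{proof}

For these $t$, the total field $E_g$ exists and is unique: it equals $(1-\chi)E_g^I+u_f$, where $f$ is the local source defined by $(f,v)_\cH=-t\,a_k((1-\chi)E^I_g,v)$. By \eqref{eq:flux}, $S$ is an isometry. Both $S$ and $S_h$ are obtained from pointwise limits and from least-norm solutions of linear systems, so they are measurable in $k$.

\subsection{Proof of Part (b)}

Fix $t$ as in Lemma \ref{lem:lap} at which $\cR(t)$ exists. For $\lambda\in\Lambda$ and any wave $v$,
\[
Qu_\lambda=\cR(t)\lambda\quad\text{and}\quad t\,[u_\lambda,v]=(\lambda,Qv)_\cH.
\]
Define $\Gamma\lambda:=(t/k)^{1/2}u_\lambda^\infty$. Then \eqref{eq:flux} with $u_1=u_2=u_\lambda$ reads $\Im(\cR(t)\lambda,\lambda)_\cH=\|\Gamma\lambda\|^2$. This is the first identity in \eqref{eq:Krein}.

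Next take $u_1=E_g$ and $u_2=u_\lambda$ in \eqref{eq:flux}. Since $[E_g,u_\lambda]=0$, we find that $t^{-1}(QE_g,\lambda)_\cH=4\pi k^{-2}(Sg,u_\lambda^\infty)$; that is,
\begin{equation}\label{eq:QE}
QE_g=\alpha\,\Gamma^*Sg,\qquad\alpha:=4\pi t^{1/2}k^{-3/2}.
\end{equation}
By \eqref{eq:Galerkin}, the bounded functional $v\mapsto-t\,a_k(E_{g,h},\chi v)$ on $\cH$ vanishes on $\cH_h$. It therefore equals $(\alpha Zg,v)_\cH$ for a unique $Zg\in\Lambda$, and $Z$ is bounded and linear. The uniqueness in Lemma \ref{lem:lap} gives
\[
E_g-E_{g,h}=\alpha\,u_{Zg}.
\]
Apply $Q$ to this identity. Since $QE_{g,h}=0$, \eqref{eq:QE} yields $\cR(t)Zg=\Gamma^*Sg$. Taking far-field patterns instead yields
\[
(S-S_h)g=\frac{\ri k}{2\pi}\,\alpha\,(k/t)^{1/2}\,\Gamma Zg=2\ri\,\Gamma Zg.
\]
This proves \eqref{eq:Krein} and completes the proof of Lemma \ref{lem:Maxwell}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:qo}}\label{sec:proof}

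\begin{proof}[Proof of Theorem \ref{thm:qo}]
We have $dt=2kK^{-2}\,dk\ge2K^{-1}\,dk$ on $[K,2K]$. Theorem \ref{thm:abs} and Lemma \ref{lem:Maxwell} therefore give $\Err(K)\le CK^{-2}\|Q\Theta\|_2^2$. The inclusion $\cH\subset\cV$ has norm at most $1$, so $\|Q\Theta\|_2^2\le\sum_n\|Qu_n\|_\cH^2$. Now apply \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We estimate the sum in \eqref{eq:qo}. This sum is unchanged by the unitary dilation of \S\ref{sec:fields}, after which the norm is the unweighted $H(\curl)$ norm, the cube has volume $K^3$, and the meshwidth is $Kh$. We may assume that the basis $(U_n)$ of $Y$ contains all the fields $(u_n,0)$. Let
\[
\theta:=Kh/p\quad\text{and}\quad\delta:=\theta^{1/3}.
\]
With $N$ and $q$ as in Lemma \ref{lem:high}, write
\[
u_n=u_n'+u_n''+u_n''',\qquad u_n':=\rho_1*u_n,\quad u_n'':=(\rho_\delta-\rho_1)*u_n,\quad u_n''':=u_n-\rho_\delta*u_n.
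\]
We approximate $u_n$ by $\cJ u_n'+\cJ u_n''$. We take $C_1\le1$ so small that Theorem \ref{thm:qo} applies and $2NC_*\theta^{2/3}\le\frac12$. Lemma \ref{lem:band} then applies with both $\Xi=2N$ and $\Xi=2N/\delta$.

\emph{The low frequencies.} Take $\Xi=2N$. By Lemma \ref{lem:high}, the $\ell^2$-valued function $(u_n')_n$ is bounded by $C$, and its spectrum lies in $\{|\xi|\le\Xi\}$. Bernstein's inequality gives $\sum_n|\nabla^ju_n'|^2\le C\,3^j\,\Xi^{2j}$, and so $\sum_n\cN_T(u_n')^2\le C|T|$. By Lemma \ref{lem:band},
\[
\sum_n\sum_T\|u_n'-\cJ u_n'\|^2_{H(\curl,T)}\le CK^3(2NC_*\theta)^{2p}.
\]

\emph{The intermediate frequencies.} Take $\Xi=2N/\delta$. By Plancherel's theorem, $\sum_T\cN_T(u_n'')^2\le\frac43\|u_n''\|^2_{L^2(\R^3)}$. By Lemma \ref{lem:high},
\[
\sum_n\|u_n''\|^2_{L^2(\R^3)}\le\|W_1-W_\delta\|_2^2\le C\Cvar K^2.
\]
Lemma \ref{lem:band} and the inequality $2NC_*\theta^{2/3}\le1$ give
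\[
\sum_n\sum_T\|u_n''-\cJ u_n''\|^2_{H(\curl,T)}\le C\delta^{-2}(2NC_*\theta^{2/3})^{2p}\,\Cvar K^2\le C\Cvar K^2\theta^{2/3}.
\]

\emph{The high frequencies.} By \eqref{eq:high},
\[
\sum_n\|u_n'''\|^2_{H(\curl,\R^3)}\le C\Cvar K^2\theta^{(1-2/q)/3}.
\]

Adding the three estimates and dividing by $K^2$ gives \eqref{eq:main}, with $C_3=2NC_*$ and $s=(1-2/q)/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) holds because $(Kh)^{2p}\le K(Kh)^{2p}$. For Part (ii), take $c\le\min\{C_1,(eC_3)^{-1}\}$. Then
\[
K(C_3Kh/p)^{2p}\le Ke^{-p}(C_3Kh/p)^p\le C_3Kh/p.
\]
On quasi-uniform meshes, $\dim V_h\le C(p/h)^3$. This is $O(K^3)$ when $p=\max\{1,\lceil\log K\rceil\}$ and $Kh/p$ is comparable to a small constant.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp} (optimality of the regularity exponent)}\label{sec:sharp}

We construct two media that have the same Galerkin solutions but different scattering matrices. The first is the vacuum in distorted coordinates, as in transformation optics \cite{WP}. In this section, constants depend on $p$, $\sigma$ and $\beta$.

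\paragraph{The two media.}
Fix a real $w_0\in C_c^\infty(B(0,1))$, not identically zero, that is orthogonal to all polynomials of degree at most $2p$. Let $\ell:=h/\sigma$, choose a ball $B(x_T,\ell)$ in each element $T$, and set
\[
a^2:=\vartheta\min\{K^{-1},h^\beta\},\qquad w(x):=a\ell\sum_Tw_0\Big(\frac{x-x_T}{\ell}\Big),\qquad\gamma:=\nabla w,
\]
where $\vartheta>0$ is a small constant. There are at least $h^{-3}$ elements, so
\begin{equation}\label{eq:gamma}
|\gamma|\le Ca,\qquad|\nabla\gamma|\le Ca/\ell,\qquad\int_\Omega\gamma_3^2\ge ca^2.
\end{equation}
For small $\vartheta$, the map $\Phi(x):=x+w(x)e_3$ is a diffeomorphism that equals the identity outside $\Omega$. Let
\[
\epsilon_1=\mu_1:=\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-\top}.
\]
The total field in this medium is $(D\Phi)^\top E^I_g\circ\Phi$, and so its scattering matrix is $S_1=I$.

Expand $\epsilon_1=I+X+X_\epsilon$ and $\mu_1^{-1}=I-X+X_\mu$, where $X$ is linear in $\gamma$, and $X_\epsilon$ and $X_\mu$ are smooth symmetric functions of $\gamma$ of size $O(|\gamma|^2)$. Direct calculation gives
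\[
\tr\epsilon_1=3+\gamma_3+\frac{|\gamma|^2}{1+\gamma_3},\qquad\tr\mu_1^{-1}=\frac{3+2\gamma_3+|\gamma|^2}{1+\gamma_3},
\]
and therefore
\begin{equation}\label{eq:trace}
\tr(X_\mu-X_\epsilon)=\gamma_3^2+O(|\gamma|^3).
\end{equation}
The second medium is defined by $\epsilon_2:=I+X_\epsilon$ and $\mu_2^{-1}:=I+X_\mu$.

On each element, the entries of $X$ are orthogonal to polynomials of degree at most $2p$. The two media thus give the same form $a_k$ on $V_h\times V_h$, and hence the same $S_h$. By \eqref{eq:gamma}, both satisfy
\[
\int_{\R^3}|\zeta(x+y)-\zeta(x)|^2\,dx\le Ca^2\min\{1,|y|/\ell\}^2\le Ca^2\ell^{-\beta}|y|^\beta.
\]
For small $\vartheta$, this is at most $|y|^\beta$, and Assumption \ref{ass:bounded} holds with $m=2$.

\paragraph{The scattering matrix of the second medium.}
The form for the second medium is the vacuum form plus
\[
b(u,v):=k^{-2}(X_\mu\curl u,\curl v)_{L^2}-(X_\epsilon u,v)_{L^2},
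\]
which has norm at most $Ca^2$ on $H_k(\curl,\Omega)$. Let $G_k(x):=e^{\ri k|x|}/(4\pi|x|)$. For $f_1,f_2\in L^2(\Omega)$, the outgoing vacuum solution with source $f_1+k^{-1}\curl f_2$ is
\[
(k^2+\nabla\dive)(G_k*f_1)+k\curl(G_k*f_2).
\]
Its norm in $H_k(\curl,\Omega)$ is at most $Ck(\|f_1\|_{L^2}+\|f_2\|_{L^2})$, because $\|G_k*f\|_{H^j(\Omega)}\le Ck^{j-1}\|f\|_{L^2(\Omega)}$ for $j=0,1,2$ \cite[Theorem 3.1]{DZ}. For $k\in[K,2K]$ we have $ka^2\le2\vartheta$. If $\vartheta$ is small, the Born series for the total field $E_g$ converges, and
\begin{equation}\label{eq:Born}
\|E_g-E_g^I\|_{H_k(\curl,\Omega)}\le Cka^2\|E_g^I\|_{H_k(\curl,\Omega)}.
\end{equation}
The identity \eqref{eq:flux} for the vacuum form, with $u_1=E_g$ and $u_2=E_g^I$, gives
\[
\big((S_2-I)g,g\big)=\frac{k^3}{8\pi^2\ri}\,b(E_g,E_g^I).
\]
Let $(g_n)$ be an orthonormal basis of $L^2_t(\Sph)$. At every point,
\[
\sum_nE^I_{g_n}(E^I_{g_n})^*=\int_{\Sph}(I-dd^\top)\,dd=\frac{8\pi}3I,
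\]
and the same is true with $E^I_{g_n}$ replaced by $k^{-1}\curl E^I_{g_n}$. Summing over $n$ and using \eqref{eq:Born}, \eqref{eq:trace} and \eqref{eq:gamma}, we obtain, for small $\vartheta$,
\[
\|S_2-I\|_1\ge|\tr(S_2-I)|\ge\frac{k^3}{8\pi^2}\bigg(\frac{8\pi}3\int_\Omega\tr(X_\mu-X_\epsilon)-Cka^4\bigg)\ge ck^3a^2.
\]
Finally, $\|S_1-S_h\|_1+\|S_2-S_h\|_1\ge\|S_2-I\|_1$. At least one of the two media therefore has $\Err(K)\ge cKa^2=c\vartheta\min\{1,Kh^\beta\}$. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ai} M.~Ainsworth. Dispersive properties of high-order N\'ed\'elec/edge element approximation of the time-harmonic Maxwell equations. \emph{Philos. Trans. R. Soc. Lond. A}, 362:471--491, 2004.

\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker, and G.~Stolz. Moment analysis for localization in random Schr\"odinger operators. \emph{Invent. Math.}, 163:343--413, 2006.

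\bibitem{AGS} M.~Averseng, J.~Galkowski, and E.~A.~Spence. Non-uniform finite-element meshes defined by ray dynamics for Helmholtz problems. arXiv:2506.15630, 2025.

\bibitem{BO} I.~Babu\v{s}ka and J.~E.~Osborn. Can a finite element method perform arbitrarily badly? \emph{Math. Comp.}, 69:443--462, 2000.

\bibitem{BCG} H.~Barucq, T.~Chaumont-Frelet, and C.~Gout. Stability analysis of heterogeneous Helmholtz problems and finite element solution based on propagation media approximation. \emph{Math. Comp.}, 86:2129--2157, 2017.

\bibitem{BCM} M.~Bernkopf, T.~Chaumont-Frelet, and J.~M.~Melenk. Wavenumber-explicit stability and convergence analysis of $hp$ finite element discretizations of Helmholtz problems in piecewise smooth media. \emph{Math. Comp.}, 94, 2025.

\bibitem{BK} M.~Sh.~Birman and M.~G.~Kre\u\i n. On the theory of wave operators and scattering operators. \emph{Dokl. Akad. Nauk SSSR}, 144:475--478, 1962.

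\bibitem{CFR} S.~Caorsi, P.~Fernandes, and M.~Raffetto. On the convergence of Galerkin finite element approximations of electromagnetic eigenproblems. \emph{SIAM J. Numer. Anal.}, 38:580--607, 2000.

\bibitem{CE} T.~Chaumont-Frelet and A.~Ern. Asymptotic optimality of the edge finite element approximation of the time-harmonic Maxwell's equations. Preprint, 2023.

\bibitem{CGS} T.~Chaumont-Frelet, J.~Galkowski, and E.~A.~Spence. Sharp error bounds for edge-element discretisations of the high-frequency Maxwell equations. arXiv:2408.04507, 2024.

\bibitem{CMS} T.~Chaumont-Frelet, A.~Moiola, and E.~A.~Spence. Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media. \emph{J. Math. Pures Appl.}, 179:183--218, 2023.

\bibitem{DZ} S.~Dyatlov and M.~Zworski. \emph{Mathematical Theory of Scattering Resonances}. AMS, 2019.

\bibitem{GMS} J.~Galkowski, M.~Meliani, and E.~A.~Spence. The $hp$-FEM does not suffer from the pollution effect for piecewise-smooth Helmholtz problems with Gevrey regularity at boundaries. arXiv:2607.16073, 2026.

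\bibitem{GS} J.~Galkowski and E.~A.~Spence. Sharp preasymptotic error bounds for the Helmholtz $h$-FEM. \emph{SIAM J. Numer. Anal.}, 63, 2025.

\bibitem{KKS} A.~Klein, A.~Koines, and M.~Seifert. Generalized eigenfunctions for waves in inhomogeneous media. \emph{J. Funct. Anal.}, 190:255--291, 2002.

\bibitem{LSW} D.~Lafontaine, E.~A.~Spence, and J.~Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.}, 74:2025--2063, 2021.

\bibitem{LW} S.~Lu and H.~Wu. Preasymptotic error estimates of higher-order EEM for the time-harmonic Maxwell equations with large wave number. arXiv:2504.19481, 2025.

\bibitem{MR} J.~M.~Melenk and C.~Rojik. On commuting $p$-version projection-based interpolation on tetrahedra. \emph{Math. Comp.}, 89:45--87, 2020.

\bibitem{MS10} J.~M.~Melenk and S.~Sauter. Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions. \emph{Math. Comp.}, 79:1871--1914, 2010.

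\bibitem{MS21} J.~M.~Melenk and S.~Sauter. Wavenumber-explicit $hp$-FEM analysis for Maxwell's equations with transparent boundary conditions. \emph{Found. Comput. Math.}, 21:125--241, 2021.

\bibitem{MS24} J.~M.~Melenk and S.~Sauter. Wavenumber-explicit $hp$-FEM analysis for Maxwell's equations with impedance boundary conditions. \emph{Found. Comput. Math.}, 24, 2024.

\bibitem{MW} J.~M.~Melenk and D.~W\"org\"otter. Wavenumber-explicit $hp$-FEM analysis of Maxwell's equations with impedance boundary conditions in piecewise smooth media. arXiv:2603.17467, 2026.

\bibitem{Me} N.~G.~Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 17:189--206, 1963.

\bibitem{Mo} P.~Monk. \emph{Finite Element Methods for Maxwell's Equations}. Oxford University Press, 2003.

\bibitem{OSWZ} I.~Oltman, E.~A.~Spence, J.~Wunsch, and Y.~J.~Zou. Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation. arXiv:2612.07811, 2026.

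\bibitem{Pi} R.~Pierrat, P.~Ambichl, S.~Gigan, A.~Haber, R.~Carminati, and S.~Rotter. Invariance property of wave scattering through disordered media. \emph{Proc. Natl. Acad. Sci. USA}, 111:17765--17770, 2014.

\bibitem{PV} G.~Popov and G.~Vodev. Resonances near the real axis for transparent obstacles. \emph{Comm. Math. Phys.}, 207:411--438, 1999.

\bibitem{WP} A.~J.~Ward and J.~B.~Pendry. Refraction and geometry in Maxwell's equations. \emph{J. Mod. Opt.}, 43:773--793, 1996.

\bibitem{Ya} D.~R.~Yafaev. \emph{Mathematical Scattering Theory: General Theory}. AMS, 1992.

\end{thebibliography}
}

\end{document}
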